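\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title[Rooting clique minors at colorful sets]{Rooting clique minors at colorful sets in perfect graphs and graphs of independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $S$ of vertices in a $t$-chromatic graph is \emph{colorful} if it meets every color class of every $t$-coloring. Holroyd's strengthening of Hadwiger's conjecture asserts that every colorful set roots a $K_t$-minor. It is known for $t\le 4$, and the recent disproof of Hadwiger's conjecture shows that it fails for large $t$.

We treat two classes of graphs for all $t$. For perfect graphs we prove Holroyd's conjecture in a stronger form, and deduce Haj\'os' conjecture for graphs that become perfect after deleting one vertex. For graphs of independence number two, where the known counterexamples to Hadwiger's conjecture were found, we prove that every colorful set roots a complete minor of order $\lceil 2t/3\rceil$. The constant $2/3$ is best possible.
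\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and all colorings are proper. A \emph{$K_t$-minor} in a graph $G$ consists of $t$ disjoint non-empty vertex sets, its \emph{branch-sets}, which induce connected subgraphs and are pairwise \emph{adjacent}, that is, joined by an edge. The largest such $t$ is denoted by $h(G)$.

\begin{conjecture}[Hadwiger 1943~\cite{hadwiger}]
Every graph $G$ satisfies $h(G)\ge\chi(G)$.
\end{conjecture}

The conjecture holds when $\chi(G)\le 6$, see~\cite{rst}. In 2026 it was disproved by OpenAI~\cite{openai}, using graphs of independence number two. Ryan~\cite{ryan} modified their construction to obtain, for every $\varepsilon>0$, graphs $G$ with $\alpha(G)=2$, arbitrarily large $h(G)$, and
\begin{equation}\label{eq:ryan}
\chi(G)\ge\left(\tfrac32-\varepsilon\right)h(G).
\end{equation}
In the other direction, Norin and Steiner~\cite{ns} proved that $\chi(G)=O(h(G))$, and Norin~\cite{norin} then obtained $\chi(G)\le 3h(G)-2$. We refer to Wood~\cite{wood} for a small further improvement and an account of these developments.

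Our subject is a rooted version of Hadwiger's conjecture. A complete minor is \emph{$S$-rooted} if each of its branch-sets meets $S\subseteq V(G)$. The set $S$ is \emph{colorful} in $G$ if it meets every color class of every $\chi(G)$-coloring of $G$.

\begin{conjecture}[Holroyd 1997~\cite{holroyd}]\label{conj:holroyd}
If $S$ is colorful in a graph $G$ with $\chi(G)=t$, then $G$ has an $S$-rooted $K_t$-minor.
\end{conjecture}

Holroyd~\cite{holroyd} settled the cases $t\le3$, and Martinsson and Steiner~\cite{ms} settled $t=4$. For related work on colorings and rooted minors see~\cite{ds,km}. Since $V(G)$ is always colorful, Conjecture~\ref{conj:holroyd} is false for large $t$. It remains to ask for which graphs it holds, and how large a rooted minor can be guaranteed when it fails.

Perfect graphs are a natural first test. They satisfy Hadwiger's conjecture trivially, so any difficulty comes from the roots alone: a maximum clique may lie behind a small separator, far from $S$. Call a clique $Q$ \emph{linked to $S$} if there are $|Q|$ vertex-disjoint paths from $Q$ to $S$, where a path may consist of a single vertex. These paths are the branch-sets of an $S$-rooted $K_{|Q|}$-minor.

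\begin{theorem}\label{thm:perfect}
Let $S$ be colorful in a perfect graph $G$ with $\chi(G)=t$. Then some clique of order $t$ is linked to $S$. In particular, $G$ has an $S$-rooted $K_t$-minor.
\end{theorem}

Our second result concerns the class in which Hadwiger's conjecture is known to fail.

\begin{theorem}\label{thm:alpha}
Let $S$ be colorful in a graph $G$ with $\alpha(G)\le2$ and $\chi(G)=t$. Then $G$ has an $S$-rooted $K_{\lceil 2t/3\rceil}$-minor.
\end{theorem}

Taking $S=V(G)$ in the graphs satisfying~\eqref{eq:ryan} shows that $2/3$ cannot be replaced by a larger constant. The case $S=V(G)$ of Theorem~\ref{thm:alpha} follows from a result of B\"ohme, Kostochka and Thomason~\cite{bkt}, as observed in~\cite{pw}. Thus in this class, prescribing a colorful set of roots does not change the optimal constant.

As in~\cite{holroyd,ms}, rooted minors yield minors with a prescribed singleton branch-set.

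\begin{corollary}\label{cor:apex}
Let $H$ be a graph with $\chi(H)=t+1$, and let $v\in V(H)$.
\begin{itemize}
\item If $H-v$ is perfect, then $H$ contains a subdivision of $K_{t+1}$. If moreover $\chi(H-v)=t$, then $v$ can be taken to be a branch vertex.
\item If $\alpha(H-v)\le2$ and $\chi(H-v)=t$, then $H$ has a complete minor of order $\lceil 2t/3\rceil+1$ in which $\{v\}$ is a branch-set.
\end{itemize}
\end{corollary}

\begin{proof}
If $H-v$ is perfect and $\chi(H-v)=t+1$, then it contains $K_{t+1}$. So assume $\chi(H-v)=t$. Then $N(v)$ is colorful in $H-v$, since a color missing from $N(v)$ could be given to $v$. For the first item, extend the $t$ paths given by Theorem~\ref{thm:perfect} to $v$. For the second, add $\{v\}$ to the minor given by Theorem~\ref{thm:alpha}.
\end{proof}

Haj\'os conjectured that every graph $H$ contains a subdivision of $K_{\chi(H)}$. The first item proves this for graphs that are one vertex away from being perfect, and ``one'' cannot be replaced by ``two''. Indeed, Catlin's $7$-chromatic counterexample~\cite{catlin} arises from a $5$-cycle by substituting cliques of orders $2,3,2,3,3$ for its vertices, and it becomes perfect when one of the cliques of order $2$ is deleted.

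The theorems also apply to sets that are not colorful.

\begin{corollary}\label{cor:any}
Let $G$ be a graph, let $S\subseteq V(G)$, and let $r$ be the largest order of an $S$-rooted complete minor in $G$. If $G$ is perfect, then some $\chi(G)$-coloring uses at most $r$ colors on $S$. If $\alpha(G)\le2$, then some $\chi(G)$-coloring uses at most $3r/2$ colors on $S$.
\end{corollary}

\begin{proof}
Choose a $\chi(G)$-coloring that minimizes the number $m$ of colors on $S$. The $m$ classes meeting $S$ induce an $m$-chromatic graph, in which $S$ is colorful by the choice of $m$. Apply Theorem~\ref{thm:perfect} or Theorem~\ref{thm:alpha} to this graph.
\end{proof}

These results fall short of the two main open problems. We do not settle Conjecture~\ref{conj:holroyd} for $t=5$, and we do not determine the optimal constant for general graphs, with or without roots.

\medskip
\noindent\textbf{Organization and Outline.} Section~\ref{sec:prelim} lists the results we use. In Section~\ref{sec:proofs} we first prove Theorem~\ref{thm:perfect}. If no maximum clique is linked to $S$, then each of them lies behind a small separator, and a color missing from that separator can be used to hit it. An uncrossing argument, based on the standard posimodular count for separators, makes these choices compatible.

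For Theorem~\ref{thm:alpha}, the Gallai--Edmonds theorem reduces the problem to graphs in which all color classes have two vertices. We then remove dominating three-vertex paths, an idea going back to Duchet and Meyniel~\cite{dm}, but do so three color classes at a time so that $S$ stays colorful. When this is no longer possible there is a large clique. Either it has many disjoint paths to $S$, or a minimum separator between it and $S$ produces the rooted minor.

\section{Preliminaries}\label{sec:prelim}

For $K\subseteq V(G)$, let $N(K)$ be the set of vertices outside $K$ with a neighbor in $K$, and let $N[K]=K\cup N(K)$. A \emph{$Q$--$S$ path} meets $Q$ exactly in its first vertex and $S$ exactly in its last vertex.

\begin{theorem}[Menger, see~\cite{diestel}]\label{thm:menger}
For $Q,S\subseteq V(G)$, the maximum number of vertex-disjoint $Q$--$S$ paths equals the minimum size of a set of vertices meeting every $Q$--$S$ path.
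\end{theorem}

\begin{theorem}[Gallai--Edmonds, see~\cite{lp}]\label{thm:ge}
Let $F$ be a graph and let $D$ be the set of vertices missed by at least one maximum matching. Put $A=N_F(D)$ and $C=V(F)\setminus(D\cup A)$, and let $k$ be the number of components of $F[D]$. Then every maximum matching of $F$ has $(|V(F)|-k+|A|)/2$ edges and contains a perfect matching of $F[C]$.
\end{theorem}

\begin{theorem}[Plummer, Stiebitz and Toft~\cite{pst}]\label{thm:pst}
Every non-empty graph $G$ with $\alpha(G)\le2$ satisfies $h(G)\ge(|V(G)|+\omega(G))/3$.
\end{theorem}

We also need the fact that colorfulness passes to unions of color classes.

\begin{lemma}\label{lem:classes}
Let $S$ be colorful in $G$, and let $U$ be the union of $m$ classes of a $\chi(G)$-coloring. Then $\chi(G[U])=m$, and $S\cap U$ is colorful in $G[U]$.
\end{lemma}

\begin{proof}
Any coloring of $G[U]$ can be combined with the other $\chi(G)-m$ classes. A coloring with fewer than $m$ colors would contradict the definition of $\chi(G)$. An $m$-coloring with a class disjoint from $S$ would contradict that $S$ is colorful.
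\end{proof}

\section{The proofs}\label{sec:proofs}

Theorem~\ref{thm:perfect} follows from the next statement, which does not require perfection.

\begin{lemma}\label{lem:hit}
Let $t\ge1$, let $G$ be $t$-colorable, and let $S\subseteq V(G)$. If no clique of order $t$ is linked to $S$, then some independent set disjoint from $S$ meets every clique of order $t$.
\end{lemma}

\begin{proof}
Call a non-empty set $K\subseteq V(G)\setminus S$ a \emph{pocket} if $|N(K)|\le t-1$.

Let $Q$ be a clique of order $t$. By Theorem~\ref{thm:menger}, some set $X$ of at most $t-1$ vertices meets every $Q$--$S$ path. The component of $G-X$ containing the non-empty clique $Q\setminus X$ avoids $S$ and has all its neighbors in $X$. Its vertex set is therefore a pocket meeting $Q$.

Hence there is a family $\mathcal K$ of pockets such that every clique of order $t$ meets a member of $\mathcal K$. Choose such a family with $\sum_{K\in\mathcal K}|K|$ minimum.

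\begin{claim}\label{claim:uncross}
Distinct members of $\mathcal K$ are disjoint and non-adjacent.
\end{claim}

\begin{proof}
Suppose that distinct $K,L\in\mathcal K$ intersect or are adjacent. Then $K\cap N[L]$ and $L\cap N[K]$ are both non-empty. Define
\[
B_K=(N(K)\setminus L)\cup(K\cap N(L)),\qquad B_L=(N(L)\setminus K)\cup(L\cap N(K)).
\]
Both unions are disjoint, so
\[
|B_K|+|B_L|=|N(K)|+|N(L)|\le2(t-1).
\]
By symmetry we may assume $|B_K|\le t-1$. Let $K'=K\setminus N[L]$, a proper subset of $K$. Then
\begin{equation}\label{eq:corner}
N[K]\setminus L=K'\cup B_K.
\end{equation}
No vertex of $K'$ has a neighbor in $L$, so~\eqref{eq:corner} gives $N(K')\subseteq B_K$. Thus $K'$ is empty or a pocket.

A clique of order $t$ that meets $K$ but not $L$ is contained in $N[K]\setminus L$. Since $|B_K|\le t-1$, it meets $K'$ by~\eqref{eq:corner}. We may therefore replace $K$ by $K'$, or discard $K$ if $K'$ is empty. This contradicts the choice of $\mathcal K$.
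\end{proof}

Fix a $t$-coloring of $G$. For each $K\in\mathcal K$, choose a color that does not appear on $N(K)$, and let $I_K$ be the set of vertices of $K$ with that color. By Claim~\ref{claim:uncross}, the set $I=\bigcup_{K\in\mathcal K}I_K$ is independent. It is disjoint from $S$ because every pocket is.

Every clique $Q$ of order $t$ meets some $K\in\mathcal K$ and hence lies in $N[K]$. All $t$ colors appear on $Q$. The vertex of $Q$ with the color chosen for $K$ is not in $N(K)$, so it belongs to $I_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
We may assume $t\ge1$. Suppose that no clique of order $t$ is linked to $S$, and let $I$ be given by Lemma~\ref{lem:hit}. Then $\omega(G-I)\le t-1$, so $G-I$ is $(t-1)$-colorable by perfection. Adding the class $I$ gives a $t$-coloring of $G$ in which one color does not appear on $S$, a contradiction.
\end{proof}

We turn to Theorem~\ref{thm:alpha}. We use repeatedly that if $\alpha(G)\le2$ and $P$ is a pair of non-adjacent vertices, then every other vertex has a neighbor in $P$. The main step is the following lemma.

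\begin{lemma}\label{lem:clique}
Let $G$ be a graph with $\alpha(G)\le2$, $\chi(G)=p\ge1$ and $|V(G)|=2p$, and let $S$ be colorful in $G$. If $\omega(G)\ge2p/3$, then $G$ has an $S$-rooted complete minor of order at least $2p/3$.
\end{lemma}

\begin{proof}
Fix a $p$-coloring. Each class has exactly two vertices and meets $S$, so $|S|\ge p$. Let $Q$ be a maximum clique, and take a maximum family of vertex-disjoint $Q$--$S$ paths, say $f$ of them. These paths form an $S$-rooted $K_f$-minor, so we may assume
\[
f<2p/3\le|Q|.
\]

By Theorem~\ref{thm:menger}, there is a set $X$ that meets every $Q$--$S$ path and consists of one vertex from each of our $f$ paths. Let $K$ be the vertex set of the component of $G-X$ containing the non-empty clique $Q\setminus X$, and let $Z=V(G)\setminus(K\cup X)$. Then $K\cap S=\emptyset$, and $Z\ne\emptyset$ because $|S|>f$. There are no edges between $K$ and $Z$. Since $\alpha(G)\le2$, the sets $K$ and $Z$ are cliques, and every vertex of $X$ is adjacent to all of $K$ or to all of $Z$.

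For $x\in X$, let $R_x$ be the vertex set of the initial segment, from $Q$ to $x$, of the path through $x$. Then $R_x\subseteq K\cup\{x\}$. The sets $R_x$ are disjoint and connected, and they are pairwise adjacent because each contains a vertex of $Q$.

No color class lies inside $K$ or inside $Z$. Hence each class $P$ has exactly one of the following five types, and we associate with it a set $B(P)$.
\begin{enumerate}
\item $P=\{k,z\}$ with $k\in K$ and $z\in Z$. Let $B(P)=\{z\}$.
\item $P=\{k,x\}$ with $k\in K$ and $x\in X$. Let $B(P)=R_x$.
\item $P=\{x,x'\}\subseteq X$. Let $B(P)=R_x\cup R_{x'}$.
\item $P=\{x,z\}$ with $x\in X$ and $z\in Z\cap S$. Let $B(P)=\{z\}$.
\item $P=\{x,z\}$ with $x\in X$ and $z\in Z\setminus S$. Let $B(P)=R_x$.
\end{enumerate}
The sets $B(P)$ are disjoint and connected. Each of them meets $S$, because every class meets $S$ and $K\cap S=\emptyset$.

\begin{claim}\label{claim:adjacent}
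For distinct classes $P$ and $P'$, the sets $B(P)$ and $B(P')$ are adjacent, unless one class has type $(4)$ and the other has type $(5)$.
\end{claim}

\begin{proof}
Sets of types $(1)$ and $(4)$ are pairwise adjacent because $Z$ is a clique. Sets of types $(2)$, $(3)$ and $(5)$ are pairwise adjacent because each contains a vertex of $Q$.

If $P=\{k,x\}$ has type $(2)$, then $x$ is not adjacent to all of $K$, so it is adjacent to all of $Z$. If $P$ has type $(3)$, then $B(P)$ contains the non-adjacent pair $P$, so every vertex of $Z$ has a neighbor in $B(P)$. Thus sets of types $(2)$ and $(3)$ are adjacent to all sets of types $(1)$ and $(4)$.

It remains to consider a class $\{x,z\}$ of type $(5)$ and a class $\{k,z'\}$ of type $(1)$. If $x$ and $z'$ were non-adjacent, we could replace these two classes by $\{x,z'\}$ and $\{k,z\}$. The class $\{k,z\}$ would be disjoint from $S$, which is impossible. Hence $R_x$ is adjacent to $\{z'\}$.
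\end{proof}

Every class of type $(4)$ or $(5)$ contains a vertex of $X$, so one of these two types occurs at most $f/2$ times. Discard the sets of that type. By Claim~\ref{claim:adjacent}, the remaining sets form an $S$-rooted complete minor of order at least $p-f/2>2p/3$.
\end{proof}

Next we remove the assumption on the clique number.

\begin{lemma}\label{lem:pairs}
Let $G$ be a graph with $\alpha(G)\le2$, $\chi(G)=p$ and $|V(G)|=2p$, and let $S$ be colorful in $G$. Then $G$ has an $S$-rooted complete minor of order at least $2p/3$.
\end{lemma}

\begin{proof}
We use induction on $p$. The case $p=0$ is trivial. If $p\in\{1,2\}$, then $\omega(G)=p$ and Lemma~\ref{lem:clique} applies. Let $p\ge3$ and fix a $p$-coloring, so that every class has two vertices. Say that a vertex \emph{covers} a class if it is adjacent to both vertices of that class.

Suppose first that there are three distinct classes $P_1$, $P_2$ and $\{c_1,c_2\}$ such that $c_i$ covers $P_i$ for $i=1,2$. The sets $B_i=P_i\cup\{c_i\}$ are disjoint and connected, and they meet $S$. Every vertex outside $B_i$ has a neighbor in $B_i$. By Lemma~\ref{lem:classes} and induction, the other $p-3$ classes contain an $S$-rooted complete minor of order at least $2(p-3)/3$. Adding the branch-sets $B_1$ and $B_2$ gives the required minor.

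Now suppose that there are no such classes, and take any class $\{c_1,c_2\}$. The vertices $c_1$ and $c_2$ cannot both cover two or more classes, so we may assume that $c_1$ covers at most one. The non-neighbors of $c_1$, other than $c_1$ itself, form a clique because $\alpha(G)\le2$. This clique contains $c_2$ and a vertex from each of at least $p-2$ further classes. Hence $\omega(G)\ge p-1\ge2p/3$, and Lemma~\ref{lem:clique} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Let $n=|V(G)|$, and let $F$ be the complement of $G$. Since $\alpha(G)\le2$, the partitions of $V(G)$ into independent sets correspond to the matchings of $F$: the classes are the edges of the matching and the vertices it misses. A matching $M$ gives $n-|M|$ classes, so the $t$-colorings correspond to the maximum matchings.

Let $D$, $A$, $C$ and $k$ be as in Theorem~\ref{thm:ge}, and let $D_1,\dots,D_k$ be the vertex sets of the components of $F[D]$. Then
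\begin{equation}\label{eq:count}
t=n-\frac{n-k+|A|}{2}=\frac{|C|}{2}+\sum_{i=1}^k\frac{|D_i|+1}{2}.
\end{equation}

Each vertex of $D$ forms a class by itself in some $t$-coloring, so $D\subseteq S$. By Theorem~\ref{thm:pst}, each $G[D_i]$ has a complete minor of order at least $(|D_i|+1)/3$, and this minor is $S$-rooted.

By Theorem~\ref{thm:ge}, the set $C$ is a union of $|C|/2$ classes of a $t$-coloring. Lemmas~\ref{lem:classes} and~\ref{lem:pairs} therefore give an $S$-rooted complete minor of order at least $|C|/3$ in $G[C]$.

The graph $F$ has no edges between any two of the sets $C,D_1,\dots,D_k$, so $G$ contains all edges between them. Hence these minors together form an $S$-rooted complete minor of $G$. By~\eqref{eq:count}, its order is at least
\[
\frac{|C|}{3}+\sum_{i=1}^k\frac{|D_i|+1}{3}=\frac{2t}{3}.
\]
Since the order is an integer, the theorem follows.
\end{proof}

\end{document}
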